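\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{The largest $Q$-index of simplicial complexes\\ with given Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest eigenvalue $q(K)$ of the signless Laplacian of a pure
$r$-dimensional complex $K$ with given order and given top Betti number. Let
$T_{n,r}$ be the complex of order $n$ whose facets are all $(r+1)$-sets through
one vertex. Our main theorem is as follows.\medskip

Let $r\geq2$, $n\geq1000$ and $1\leq t\leq n-r-1$. A complex maximizes $q$ among
the pure $r$-dimensional complexes of order $n$ with $\beta_r=t$ if and only if it
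is obtained by adding to $T_{n,r}$ exactly $t$ facets, every two of which share
$r$ vertices.\medskip

In this range of $t$, the theorem solves an extremal problem of Fan, She and Zhang
for all but finitely many triples $(n,r,t)$. The proof rests on a stability
theorem which forces a copy of $T_{n,r}$. We also extend an inequality of Das to
all dimensions, and find sharp asymptotics for larger $t$.
\end{abstract}

\section{Introduction}

By an \emph{$r$-complex} we mean a pure simplicial complex of dimension $r$; we
identify it with the family of its facets, which are sets of $r+1$ vertices. If
$X$ is the $0/1$ incidence matrix whose rows are the facets of $K$ and whose
columns are its $(r-1)$-dimensional faces, then $X^{\top}X$ is the (up)
\emph{signless Laplacian} of $K$, and its largest eigenvalue $q(K)$ is the
\emph{$Q$-index} of $K$. Our aim is to find the complexes of largest $Q$-index
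when the order and the real Betti number $\beta_r(K)$ are prescribed.

For $r=1$ the Betti number is the number of independent cycles of a graph, and the
question has a long history. Brualdi and Solheid \cite{BS} studied the largest
adjacency eigenvalue of connected graphs of given order and size. For the
$Q$-index, Tam, Fan and Zhou \cite{TFZ} showed that the extremal connected graphs
are threshold graphs, and so have a dominating vertex. Chang and Tam \cite{CT}
then obtained the following exact result.

\begin{theorem}\label{tCT}
Let $4\leq t\leq n-2$. Among the connected graphs with $n$ vertices and $n-1+t$
edges, the $Q$-index is maximized only by the star $K_{1,n-1}$ with one leaf
joined to $t$ other leaves.
\end{theorem}

Write $\mathcal{K}(n,r,t)$ for the family of $r$-complexes of order $n$ with
$\beta_r=t$, and $q(n,r,t)$ for the largest $Q$-index in this family. Fan, She and
Zhang \cite{FSZ} took up the problem in higher dimensions.\medskip

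\textbf{Problem A } \emph{Determine $q(n,r,t)$ and the complexes that attain
it.}\medskip

The \emph{tent} $T_{n,r}$ consists of all $(r+1)$-subsets of an $n$-set that
contain a fixed vertex, called its \emph{apex}. Thus $T_{n,1}$ is a star. The next
theorem, from \cite{FSZ}, settles the case $t=0$ and gives a bound for positive
$t$.

\begin{theorem}\label{tFSZ}
Let $K\in\mathcal{K}(n,r,t)$.

\emph{(i)} If $t=0$, then $q(K)\leq rn-r^2+1$, with equality if and only if
$K=T_{n,r}$.

\emph{(ii)} If $1\leq t\leq n-r-1$, then $q(K)\leq rn-r^2+1+t$.
\end{theorem}

The closest work to ours is by She, Fan and Song \cite{SFS}, who treated
Problem~A in dimension two; we claim no novelty when $r=2$, $t$ is fixed and $n$
is large. For $r\geq3$ and $t\geq1$ the extremal complexes seem to have been
unknown.

We determine them for every $r\geq2$ and every $t$ covered by clause \emph{(ii)}.
Let $T_{n,r,t}$ be obtained from $T_{n,r}$ by adding $t$ facets that avoid the apex
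and contain the same $r$ vertices. For $3\leq t\leq r+2$, let $T'_{n,r,t}$ be
obtained by adding instead $t$ facets inside one $(r+2)$-set that avoids the apex.
Both complexes belong to $\mathcal{K}(n,r,t)$. Here is our main result.

\begin{theorem}\label{main}
Let $r\geq2$, $n\geq1000$, $1\leq t\leq n-r-1$, and $K\in\mathcal{K}(n,r,t)$. Then
$q(K)\leq q(T_{n,r,t})$, and equality holds precisely in the following cases:

\emph{(i)} $K=T_{n,r,t}$;

\emph{(ii)} $3\leq t\leq r+2$ and $K=T'_{n,r,t}$.
\end{theorem}

Note that the bound on $n$ depends neither on $r$ nor on $t$.

The proof has two ingredients that are worth stating separately. The first
sharpens Theorem \ref{tFSZ}\emph{(ii)} and removes the restriction on $t$. For
connected graphs it is the inequality $q(G)\leq2e(G)/(n-1)+n-2$ of Das \cite{Das}.

\begin{theorem}\label{bound}
If $r\geq1$, $n\geq r+2$ and $K\in\mathcal{K}(n,r,t)$, then
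\[
q(K)\leq rn-r^2+1+\frac{(r+1)\,t}{\binom{n-1}{r}}.
\]
\end{theorem}

The second is a stability theorem. For graphs, the device of forcing a dominating
vertex from a lower bound on the $Q$-index and an upper bound on the size is used
by Nikiforov and Yuan \cite{NY}. For complexes, a tent plays the part of the
dominating vertex.

\begin{theorem}\label{stab}
Let $r\geq2$, $n\geq1000$, $1\leq t\leq n-r-1$, and $K\in\mathcal{K}(n,r,t)$. If
$q(K)\geq rn-r^2+1$, then $T_{n,r}\subset K$.
\end{theorem}

For larger $t$ we do not find the extremal complexes, but we do find the excess of
$q(n,r,t)$ over $q(T_{n,r})$ asymptotically. Its form changes each time $t$ passes
a power of $n$.

\begin{theorem}\label{asym}
Fix $r\geq2$ and an integer $j$ with $0\leq j\leq r$. Let $n\to\infty$ and
$1\leq t=o(n^{j+1})$; if $j\geq1$, suppose also that $t/n^j\to\infty$.

\emph{(i)} If $j<r$, then
\[
q(n,r,t)=rn-r^2+1+(1+o(1))\,\frac{(r+1)^2\,t}{(r-j)\,n\binom{n-1}{r}}.
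\]

\emph{(ii)} If $j=r$, then
\[
q(n,r,t)=rn-r^2+1+(1+o(1))\,\frac{(r+1)\,t}{\binom{n-1}{r}}.
\]
\end{theorem}

Section 2 contains the proofs of Theorems \ref{bound}, \ref{stab}, \ref{main} and
\ref{asym}, in that order. In Section 3 we say what remains of Problem A and
propose a conjecture.

\section{Proofs}

All complexes are on a fixed set of $n$ vertices. We put
\[
k=r+1,\qquad h=n-k,\qquad \mu=(k-1)h,
\]
\[
N=\binom nk,\qquad M=\binom{n-1}{k-1},\qquad W=\binom{n-2}{k-1},
\]
so that $nM=kN$ and $hM=(n-1)W$. Two $k$-sets are \emph{adjacent} if they share
$k-1$ vertices; this defines the Johnson graph $J(n,k)$, which is $kh$-regular. For
a family $K$ of $k$-sets we write:

- $|K|$ for the number of its members, and $d(a)$ for the number of those that
contain the vertex $a$;

- $A_K$ for the adjacency matrix of the subgraph of $J(n,k)$ induced by $K$;

- $\lambda(K)$ for the largest eigenvalue of $A_K$, with $\lambda(\varnothing)=0$.
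\medskip

Since $XX^{\top}=kI+A_K$, we have $q(K)=\lambda(K)+k$. A tent has $M$ facets and
induces the $\mu$-regular graph $J(n-1,k-1)$; note that $\mu+k=rn-r^2+1$.

The Betti number $\beta_r(K)$ is the dimension of the space of linear dependencies
among the boundaries of the oriented facets of $K$. The boundaries of the facets of
a tent form a basis of the space spanned by the boundaries of all $k$-sets. Hence
every $K\in\mathcal{K}(n,r,t)$ satisfies
\begin{equation}\label{size}
|K|\leq M+t\qquad\text{and}\qquad |K|-d(a)\leq W+t\quad\text{for every vertex }a.
\end{equation}
The second inequality is the first one applied to the facets that avoid $a$. If $K$
contains a tent, then $|K|=M+t$.

Let $L$ be the Laplacian matrix of $J(n,k)$. Its eigenvalues are
\[
i(n+1-i),\qquad 0\leq i\leq\min\{k,h\},
\]
and the corresponding eigenspace $U_i$ has dimension
$\binom ni-\binom n{i-1}$. The space $U_0$ consists of the constants, and
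$U_0\oplus U_1$ consists of the functions $F\mapsto\sum_{a\in F}\alpha_a$; see
\cite[Section 9.1]{BCN}. Vectors indexed by a family of $k$-sets are extended by
zero when necessary, and all norms are Euclidean.

\subsection{Proof of Theorem \ref{bound}}

\begin{proof}
Let $x$ be a nonnegative unit eigenvector for $\lambda(K)$. Write $\sigma$ for the
sum of its entries, and $z$ for the squared norm of its projection onto
$(U_0\oplus U_1)^{\perp}$. Its projection onto $U_0$ has squared norm
$\sigma^2/N$, and so
\[
kh-\lambda(K)=x^{\top}Lx\geq n\Bigl(1-\frac{\sigma^2}{N}-z\Bigr)+2(n-1)z.
\]
As $kh-n=\mu-k$ and $n/N=k/M$, this rearranges to
\begin{equation}\label{key}
\lambda(K)\leq\mu+\frac{k(\sigma^2-M)}{M}-(n-2)z.
\end{equation}
The Cauchy--Schwarz inequality and (\ref{size}) give $\sigma^2\leq|K|\leq M+t$, and
the theorem follows.
\end{proof}

\subsection{Some auxiliary results}

If $\lambda(K)\geq\mu$, then (\ref{key}) forces the indicator function of $K$ to lie
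close to $U_0\oplus U_1$. Boolean functions with this property are the subject of
the theorem of Friedgut, Kalai and Naor \cite{FKN}, which Filmus \cite{Fil} extended
to functions on $k$-sets. We need explicit constants, so we argue directly.

\begin{lemma}\label{near}
Let $k,h\geq2$, $n\geq1000$, and $100\min\{k,h\}\,t\leq W$. If
$K\in\mathcal{K}(n,r,t)$ and $\lambda(K)\geq\mu$, then $d(a)\geq M-7t$ for some
vertex $a$.
\end{lemma}

\begin{proof}
Set $m=|K|$, and note that $t\leq W/200$. Write the indicator function of $K$ as
$f=f_0+f_1+g$, where $f_i\in U_i$ and $g\perp U_0\oplus U_1$. Let $x,\sigma,z$ be as
in the previous proof. Since $n-2\geq k$, inequality (\ref{key}) gives
$\sigma^2\geq M+Mz$. Therefore
\[
M\leq\sigma^2\leq m\leq M+t\leq2M\qquad\text{and}\qquad (m-\sigma^2)+Mz\leq t.
\]
As $\|f-\sigma x\|^2=m-\sigma^2$, the triangle and Cauchy--Schwarz inequalities yield
\begin{equation}\label{g}
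\|g\|^2\leq\bigl(\sqrt{m-\sigma^2}+\sigma\sqrt z\bigr)^2
\leq\Bigl(1+\frac{\sigma^2}{M}\Bigr)(m-\sigma^2+Mz)\leq3t.
\end{equation}

For a function $y$ on the $k$-sets and distinct vertices $a,b$, put
\[
y_{ab}(G)=y(G\cup\{a\})-y(G\cup\{b\}),
\]
where $G$ runs over the $W$ sets of size $k-1$ that avoid $a$ and $b$. Then
$\sum_{a<b}\|y_{ab}\|^2=y^{\top}Ly$. The function $(f_1)_{ab}$ is constant, and
$g_{ab}$ has mean zero, because $g$ sums to zero over the $k$-sets through any one
vertex. Hence
\[
f_{ab}=\delta_{ab}+g_{ab},\qquad\text{where}\qquad
\delta_{ab}=(f_1)_{ab}=\frac{d(a)-d(b)}{W}\in[-1,1].
\]

We first estimate the sum of the squares of these numbers. We have
\[
W\sum_{a<b}\delta_{ab}^2=n\|f_1\|^2=n\bigl(m(1-m/N)-\|g\|^2\bigr).
\]
Moreover, $m(1-m/N)$ differs by at most $t$ from $M(1-M/N)=(n-1)W/n$. By (\ref{g})
and $t\leq W/200$, it follows that
\begin{equation}\label{squares}
0.9n<\sum_{a<b}\delta_{ab}^2<1.1n.
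\end{equation}

Next we show that each $\delta_{ab}$ is nearly an integer. Let $\varepsilon_{ab}$ be
its distance to the nearest integer, and let $i=\lfloor\delta_{ab}\rfloor$. As
$f_{ab}$ takes integer values, $(f_{ab}-i)(f_{ab}-i-1)\geq0$. Summing over $G$, we get
\[
W\varepsilon_{ab}(1-\varepsilon_{ab})\leq\|g_{ab}\|^2\leq2\|g\|^2\leq6t.
\]
Since $\varepsilon_{ab}\leq1/2$, this gives first $\varepsilon_{ab}\leq0.06$, and then
\begin{equation}\label{eps}
\varepsilon_{ab}\leq7t/W\leq0.035.
\end{equation}
Also, the eigenvalues of $L$ are at most $n\min\{k,h\}$, whence
\[
\sum_{a<b}\varepsilon_{ab}\leq\frac2W\,g^{\top}Lg
\leq\frac{6nt\min\{k,h\}}{W}\leq0.06n.
\]
Comparing with (\ref{squares}), we see that $|\delta_{ab}|>1/2$ for some pair.

Let $P$ be the set of vertices whose degree exceeds the minimum degree by more than
$W/2$, and let $P'$ be the set of the other vertices. Both sets are nonempty. By
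(\ref{eps}), the excess is at least $0.965W$ on $P$ and at most $0.035W$ on $P'$.
Thus, for $a\in P$ and $b\in P'$, we have $\delta_{ab}\geq0.93$, and so
$\delta_{ab}\geq1-7t/W$ by (\ref{eps}) again. If both sets had at least two
vertices, the sum in (\ref{squares}) would be at least $2(n-2)\cdot0.93^2>1.1n$.
Hence one of them is a singleton $\{a\}$, and
\[
\Bigl|d(a)-\frac{km}{n}\Bigr|=\frac Wn\Bigl|\sum_{b\neq a}\delta_{ab}\Bigr|
\geq\frac{hM}{n}-7t.
\]

If $P'=\{a\}$, then
\[
m-d(a)\geq\frac{hm}{n}+\frac{hM}{n}-7t\geq\frac{2(n-1)W}{n}-7t>W+t,
\]
contrary to (\ref{size}). So $P=\{a\}$, and $d(a)\geq kM/n+hM/n-7t=M-7t$.
\end{proof}

The facets that avoid the vertex given by Lemma \ref{near} form a small family. The
next lemma bounds the largest eigenvalue of such families.

\begin{lemma}\label{small}
Let $R$ be a family of $k$-sets, and let $n\geq3$.

\emph{(i)} $\lambda(R)\leq n-2+5|R|/(n-2)$.

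\emph{(ii)} If $k$ and $0\leq j\leq k-2$ are fixed and $|R|=o(n^{j+1})$, then
$\lambda(R)\leq(j+o(1))n$.
\end{lemma}

\begin{proof}
We may assume that $R\neq\varnothing$. Let $w$ be a nonnegative unit eigenvector for
$\rho=\lambda(R)$. In $J(n,k)$, adjacent sets have $n-2$ common neighbors, and
distinct nonadjacent sets have at most four. Hence
\[
\rho^2=w^{\top}A_R^2w\leq(n-2)\rho+4\Bigl(\sum_{F\in R}w_F\Bigr)^2+|R|
\leq(n-2)\rho+5|R|,
\]
which implies \emph{(i)}.

For \emph{(ii)}, let $\Pi$ be the orthogonal projection onto
$U_0\oplus\cdots\oplus U_{k-j-1}$. By symmetry, each diagonal entry of $\Pi$ equals
$\binom{n}{k-j-1}/N=O(n^{-j-1})$. The principal submatrix of $\Pi$ indexed by $R$ is
positive semidefinite and has trace $o(1)$, so $w^{\top}\Pi w=o(1)$. Consequently
$kh-\rho=w^{\top}Lw\geq(k-j-o(1))n$.
\end{proof}

Finally, we weigh the loss caused by missing facets of a tent against the gain from
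facets outside it.

\begin{lemma}\label{energy}
Let $T$ be a tent, and set $s=|T\setminus K|$, $R=K\setminus T$ and
$\rho=\lambda(R)$. If $\rho<\mu\leq\lambda(K)$, then there is a number
$E\geq(n-1)s$ such that
\begin{equation}\label{gain}
(\lambda(K)-\mu)M+E\leq\frac{1}{\mu-\rho}
\left(k\sqrt{|R|}+\sqrt{\frac{(k+\rho)E}{n-1}}\right)^2
\end{equation}
and
\begin{equation}\label{loss}
\sqrt{s\mu}\leq\sqrt E\left(1+\sqrt{\frac{s}{n-1}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a nonnegative eigenvector for $\lambda(K)$, and let $u$ and $w$ be its
restrictions to $T$ and $R$. As $\rho<\lambda(K)$, we have $u\neq0$. Scale $x$ so
that the mean of $u$ over $T$ is $1$; then $\|x\|^2\geq M$. Put $v=u-\mathbf 1$ and
\[
E=u^{\top}(\mu I-A_T)u=\sum(u_F-u_{F'})^2,
\]
the sum being over the unordered pairs of adjacent facets of $T$. The least positive
Laplacian eigenvalue of $J(n-1,k-1)$ is $n-1$, and $v=-1$ on $T\setminus K$.
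Therefore
\begin{equation}\label{poincare}
E\geq(n-1)\|v\|^2\geq(n-1)s.
\end{equation}

Let $B$ be the $R\times T$ block of the adjacency matrix of $J(n,k)$. Each row of
$B$ has $k$ ones, and $BB^{\top}=kI+A_R$. Hence
$\|Bu\|\leq k\sqrt{|R|}+\sqrt{k+\rho}\,\|v\|$. On the other hand,
\begin{align*}
(\lambda(K)-\mu)\|x\|^2+E&=2w^{\top}Bu+w^{\top}(A_R-\mu I)w\\
&\leq2\|w\|\,\|Bu\|-(\mu-\rho)\|w\|^2\leq\frac{\|Bu\|^2}{\mu-\rho}.
\end{align*}
Together with (\ref{poincare}), this proves (\ref{gain}).

For $F\in T$, let $c_F$ be the number of neighbors of $F$ in $T\setminus K$. Then
$c_F\leq s$ and $\sum_Fc_F=s\mu$. Since $u$ vanishes on $T\setminus K$, we have
$E\geq\sum_Fc_Fu_F^2$. By the triangle inequality with weights $c_F$,
\[
\sqrt{s\mu}\leq\Bigl(\sum_Fc_Fu_F^2\Bigr)^{1/2}+\Bigl(\sum_Fc_Fv_F^2\Bigr)^{1/2}
\leq\sqrt E+\sqrt s\,\|v\|,
\]
and (\ref{loss}) follows from (\ref{poincare}).
\end{proof}

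\subsection{Proof of Theorem \ref{stab}}

\begin{proof}
The hypotheses say that $k\geq3$, $1\leq t\leq h$ and $\lambda(K)\geq\mu$. If $h=1$,
then $K$ is the whole boundary of a simplex, and there is nothing to prove. Let
$h\geq2$, so that $\mu\geq2(n-3)\geq1994$.

Let us check that $100\min\{k,h\}\,t\leq W$. If $h=2$, the left side is at most $400$
and $W=n-2$. If $\min\{k,h\}=3$, it is at most $300(n-3)$ and $W=\binom{n-2}{2}$.
Otherwise it is at most $100kh\leq25n^2$, while $W\geq\binom{n-2}{3}$. In each case
the inequality holds because $n\geq1000$.

By Lemma \ref{near}, there is a tent $T$ with $s=|T\setminus K|\leq7h$. Suppose that
$s\geq1$, and let $R=K\setminus T$ and $\rho=\lambda(R)$. By (\ref{size}),
$|R|\leq h+s\leq8h$. The trivial bound $\rho\leq|R|$ and Lemma
\ref{small}\emph{(i)} give
\[
\rho\leq\min\{8h,\;n+38\}<\mu.
\]
In particular, $(k+\rho)/(n-1)\leq2.04\leq0.033^2\mu$. Thus (\ref{gain}) implies that
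\[
\sqrt E\,\bigl(\sqrt{\mu-\rho}-0.033\sqrt\mu\bigr)\leq k\sqrt{h+s}.
\]
Combining this with (\ref{loss}) and dividing by $kh\sqrt s$, we obtain
\begin{align}
\frac{k-1}{k}\left(\sqrt{1-\frac\rho\mu}-0.033\right)
&\leq\frac1h\left(\sqrt{1+\frac hs}+\sqrt{\frac{h+s}{n-1}}\right)\nonumber\\
&\leq\frac{\sqrt{1+h}+0.09\sqrt h}{h}.\label{final}
\end{align}
The last expression decreases with $h$.

If $k\geq500$, then $\rho/\mu\leq8/499$, and the left side of (\ref{final}) exceeds
$0.95$. The right side is less than $0.94$, because $h\geq2$.

If $k<500$, then $\rho/\mu\leq(n+38)/(2n-6)<0.53$, and the left side exceeds $0.4$.
The right side is less than $0.1$, because $h>500$.

Both cases are impossible. Hence $s=0$, that is, $T\subset K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Complexes that contain a tent can be compared exactly, whatever their order.

\begin{proposition}\label{clique}
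Let $h\geq2$ and $1\leq t\leq h$. Let $T$ be a tent, and let $R$ be a family of $t$
sets of size $k$ that avoid its apex. Then
$\lambda(T\cup R)\leq\lambda(T_{n,r,t})$, with equality if and only if the members
of $R$ are pairwise adjacent.
\end{proposition}

\begin{proof}
Let $\Omega$ be the family of all $k$-sets that avoid the apex. It induces the
connected $k(h-1)$-regular graph $J(n-1,k)$. If $C$ is the $\Omega\times T$ block of
the adjacency matrix of $J(n,k)$, then
\[
CC^{\top}=kI+A_\Omega\qquad\text{and}\qquad C^{\top}C=hI+A_T.
\]
For $\xi>\mu$, define
\[
\Phi(\xi)=A_\Omega+C(\xi I-A_T)^{-1}C^{\top}.
\]
Expanding the inverse in a geometric series shows that the entries of $\Phi(\xi)$
are nonincreasing in $\xi$. By symmetry, the $(F,F')$ entry depends only on
$|F\cap F'|$. Write $\varphi_0(\xi)$ for the diagonal entries, and $\varphi_1(\xi)$
for the entries at adjacent pairs.

We claim that all other entries are strictly less than $\varphi_1(\xi)$. The two
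identities for $C$ give
\[
\Phi(\xi)=A_\Omega-I+(\xi+h)\Gamma,\qquad\text{where}\qquad
\Gamma=\bigl((\xi+h-k)I-A_\Omega\bigr)^{-1}.
\]
Since $\xi+h-k>k(h-1)$, all entries of $\Gamma$ are positive. Fix $F\in\Omega$. For
every $F'\neq F$,
\[
(\xi+h-k)\,\Gamma(F,F')=\sum\Gamma(F,F''),
\]
where $F''$ runs over the $k(h-1)$ neighbors of $F'$ in $\Omega$. Hence some such
neighbor satisfies $\Gamma(F,F'')>\Gamma(F,F')$. It follows that the maximum of
$\Gamma(F,\cdot)$ over $\Omega\setminus\{F\}$ is attained only at neighbors of $F$.
As $\Gamma(F,\cdot)$ is constant on these neighbors, the claim is proved.

The graph induced by $T\cup R$ is connected and properly contains the graph induced
by $T$. So $\lambda=\lambda(T\cup R)$ exceeds $\mu$ and has a positive eigenvector.
Let $w$ be the restriction of this vector to $R$. Eliminating the entries on $T$ from
the eigenequations, we find that $\lambda w=\Phi_Rw$, where $\Phi_R$ is the principal
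submatrix of $\Phi(\lambda)$ indexed by $R$. Summing these equations and using the
claim, we get
\[
\lambda\leq\varphi_0(\lambda)+(t-1)\varphi_1(\lambda),
\]
with equality if and only if the members of $R$ are pairwise adjacent. In particular,
$\lambda(T_{n,r,t})$ is a zero of the function
$\xi-\varphi_0(\xi)-(t-1)\varphi_1(\xi)$. This function is strictly increasing for
$\xi>\mu$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $h=1$, then $t=1$ and $T_{n,r,1}$ is the only member of $\mathcal{K}(n,r,1)$. Let
$h\geq2$, and suppose that $q(K)\geq q(T_{n,r,t})$. Then $q(K)\geq rn-r^2+1$, and by
Theorem \ref{stab} the complex $K$ contains a tent $T$. Thus $R=K\setminus T$ has
exactly $t$ members. By Proposition \ref{clique}, $q(K)=q(T_{n,r,t})$ and the members
of $R$ are pairwise adjacent.

As is well known, pairwise adjacent $k$-sets either all contain one $(k-1)$-set or
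all lie in one $(k+1)$-set; for $t\leq2$ the first alternative always holds. Hence
$K$ is as in \emph{(i)} or \emph{(ii)}. Conversely, Proposition \ref{clique} shows
that both complexes attain equality.
\end{proof}

\subsection{Proof of Theorem \ref{asym}}

Adding a facet to a complex that contains a tent raises $\beta_r$ by one and does not
decrease $q$. So, for the lower bounds, it is enough to exhibit complexes that
contain a tent and have at most $M+t$ facets.\medskip

\begin{proof}[Proof of \emph{(i)}]
Let $K\in\mathcal{K}(n,r,t)$ be extremal; then $\lambda(K)\geq\mu$. As $t=o(W)$,
Lemma \ref{near} gives a tent $T$ with $s=|T\setminus K|\leq7t$. The family
$R=K\setminus T$ has at most $t+s\leq8t$ members, and so
$\rho=\lambda(R)\leq(j+o(1))n$ by Lemma \ref{small}\emph{(ii)}. Therefore
\[
\mu-\rho\geq(r-j-o(1))n\qquad\text{and}\qquad\frac{k+\rho}{n-1}=O(1).
\]
Apply Lemma \ref{energy}. In (\ref{gain}), use $|R|\leq t+E/(n-1)$ and the inequality
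$(\alpha+\beta)^2\leq(1+n^{-1/2})\alpha^2+(1+n^{1/2})\beta^2$. This yields
\[
(\lambda(K)-\mu)M+E\leq(1+o(1))\frac{k^2t}{(r-j)n}+O(n^{-1/2})E,
\]
which proves the upper bound.

For the lower bound, fix a tent $T$. We first find a family $R$ of $k$-sets avoiding
its apex, with $(1-o(1))t\leq|R|\leq t$, in which every member has at least $j(h-1)$
neighbors. For $j=0$, any $t$ sets will do. For $j\geq1$, take disjoint sets $Y$ and
$Z$ avoiding the apex, with $|Y|=k-j-1$. Let $R$ consist of the $k$-sets that avoid
the apex, contain $Y$ and meet $Z$, where $|Z|$ is as large as possible subject to
$|R|\leq t$. One more vertex in $Z$ would add only $O(n^j)=o(t)$ sets, so $R$ has the
required size. A member of $R$ contains $Y\cup\{b\}$ for some $b\in Z$, and it has
$j(h-1)$ neighbors in $R$ that also contain this set.

Let $x$ equal $1$ on $T$ and $\omega=k/(\mu-j(h-1))$ on $R$. Then
$\|x\|^2=(1+o(1))M$, and
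\[
x^{\top}(A_{T\cup R}-\mu I)x\geq|R|\bigl(2k\omega-(\mu-j(h-1))\omega^2\bigr)
=(1+o(1))\frac{k^2t}{(r-j)n}.
\]
Rayleigh's principle gives the lower bound.
\end{proof}

\begin{proof}[Proof of \emph{(ii)}]
The upper bound is Theorem \ref{bound}. For the lower bound, let
$\ell=\lfloor t/M\rfloor+1$, so that $\ell\to\infty$ and $\ell=o(n)$. Let $K$ consist
of the $k$-sets that meet a fixed set $Z$ of $\ell$ vertices. It contains a tent and
has at most $\ell M\leq M+t$ facets. The vector $x_F=|F\cap Z|$ is supported on $K$
and lies in $U_0\oplus U_1$. Moreover,
\[
\sum_Fx_F=\ell M\qquad\text{and}\qquad
\|x\|^2=\ell M\left(1+\frac{(k-1)(\ell-1)}{n-1}\right).
\]
Hence
\[
\lambda(K)\geq kh-\frac{x^{\top}Lx}{\|x\|^2}
=\mu-k+\frac{k\ell^2M}{\|x\|^2}=\mu+(1+o(1))\frac{kt}{M},
\]
as required.
\end{proof}

\section{Concluding remarks}

For $r\geq2$ and $1\leq t\leq n-r-1$, Theorem \ref{main} leaves open only the finitely
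many triples with $n<1000$. For larger $t$, Theorem \ref{asym} gives asymptotics but
no extremal complexes, and it does not cover the case when $t$ has the order of
magnitude of $n^j$ for some $1\leq j\leq r+1$. All the complexes used above for lower
bounds contain a tent, as do the extremal connected graphs \cite{TFZ}. We expect this
to be the general rule.

\begin{conjecture}
Let $r\geq2$, $n\geq r+2$ and $1\leq t\leq\binom{n-1}{r+1}$. If
$K\in\mathcal{K}(n,r,t)$ and $q(K)=q(n,r,t)$, then $T_{n,r}\subset K$.
\end{conjecture}

Since Proposition \ref{clique} needs no lower bound on $n$, the conjecture would remove
the condition $n\geq1000$ from Theorem \ref{main}.

\end{document}
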